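\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}

\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[The Nadler-Quinn problem for sets]{The Nadler-Quinn problem for countable and Suslinean subsets of arc-like continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every countable subset $S$ of an arc-like continuum $X$, there is a plane embedding of $X$ in which all points of $S$ are accessible.  This answers a question of Ammerlaan, Anu\v{s}i\'{c} and Hoehn for finite sets, and one of Anu\v{s}i\'{c} and Hoehn for countable sets.  More generally, it suffices that $S$ meet only countably many members of each family of pairwise disjoint non-degenerate subcontinua of $X$.  This condition is also necessary once certain isolated local endpoints are removed from $S$.  The result contains both the solution of the Nadler-Quinn problem and the theorem of Minc and Transue on Suslinean arc-like continua.
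\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A point $x$ of a continuum $X \subset \mathbb{R}^2$ is \emph{accessible} if it is the last point of a path which otherwise avoids $X$.  This property depends on the position of $X$ in the plane, and one would like to know how much of it is dictated by the topology of $X$.  Let us say that a subset $S$ of a continuum $X$ \emph{can be made accessible} if there is an embedding $\Phi \colon X \to \mathbb{R}^2$ such that $\Phi(x)$ is an accessible point of $\Phi(X)$ for every $x \in S$.

Every arc-like continuum embeds in the plane \cite{bing}, but large subsets of it may resist being made accessible.  For instance, the accessible points of an indecomposable plane continuum form a meager set \cite{mazurkiewicz}.  Minc and Transue \cite{minc-transue} showed that the whole of an arc-like continuum $X$ can be made accessible exactly when $X$ is \emph{Suslinean}, that is, when every family of pairwise disjoint non-degenerate subcontinua of $X$ is countable.

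At the other extreme, the Nadler-Quinn problem of 1972 \cite{nadler1972} asked whether each single point of an arc-like continuum can be made accessible.  Ammerlaan, Anu\v{s}i\'{c} and Hoehn \cite{aah} proved that it can, and asked whether the same holds for each finite set \cite[Question~2]{aah}.  Anu\v{s}i\'{c} and Hoehn \cite{anusic-hoehn} extended the question to countable sets.  To our knowledge it has remained open even for two points.

We answer these questions with a theorem which covers both extremes.  Call a set $S \subseteq X$ \emph{Suslinean in $X$} if it meets only countably many members of each family of pairwise disjoint non-degenerate subcontinua of $X$.  Countable sets clearly have this property.  So does every countable union of Suslinean subcontinua of an arc-like continuum (see Lemma~\ref{lem:suslinean}).

\begin{thm}[Main Theorem]
\label{thm:main}
Let $X$ be an arc-like continuum, and let $S \subseteq X$ be Suslinean in $X$.  Then there is an embedding of $X$ in $\mathbb{R}^2$ in which every point of $S$ is accessible.  In particular, every countable subset of $X$ can be made accessible.
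\end{thm}

The embedding we construct is \emph{thin}: its image is covered by chains of connected open subsets of the plane of arbitrarily small mesh.

The hypothesis on $S$ is necessary, apart from one kind of point.  Call $x \in S$ a \emph{tip of $S$} if, for some $\varepsilon > 0$, the subcontinua of $X$ which contain $x$ and have diameter less than $\varepsilon$ are linearly ordered by inclusion and contain no other point of $S$.  For example, a point which is a non-endpoint of an arc in $X$ is not a tip, and neither is a point of a non-degenerate continuum contained in $S$.

\begin{thm}
\label{thm:converse}
Let $X$ be an arc-like continuum and let $S \subseteq X$.  If $S$ can be made accessible, then the set of points of $S$ which are not tips of $S$ is Suslinean in $X$.  Consequently, a set with only countably many tips can be made accessible if and only if it is Suslinean in $X$.
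\end{thm}

The bound on cardinality in Theorem~\ref{thm:main} is also optimal in each individual arc-like continuum $X$: either all of $X$ can be made accessible, or some subset of cardinality $\aleph_1$ cannot (Corollary~\ref{cor:aleph1}).  We do not characterize the sets with uncountably many tips which can be made accessible; see Section~\ref{sec:discussion}.

\subsection{Recent work}
\label{sec:recent}

The solution of the Nadler-Quinn problem has two parts.  First, a point can be made accessible if the bonding maps have no \emph{negative radial departures} at that point \cite{aah-radial}; a related condition on zigzags appears in \cite{abc}.  Second, the inverse system can be changed so that this condition holds \cite{aah}.  The second part rests on contour factorizations, on a lemma which adjusts these factorizations across three consecutive maps, and on an approximation theory for non-simplicial maps.  Ammerlaan and Hoehn \cite{ammerlaan-hoehn} later applied this work to compactifications of a line.

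Anu\v{s}i\'{c} and Hoehn \cite{anusic-hoehn} extended the first part to countable sets, under the assumption that all \emph{visors} of the bonding maps are \emph{removable}.  They arranged this for Knaster continua, and showed that any countably many composants of a Knaster continuum can be made accessible.  The second part was not available for general arc-like continua.

We keep this two-part plan.  From \cite{aah} we also take the idea of factoring long compositions of bonding maps through maps of bounded complexity, so that the pigeonhole principle applies.  From \cite{anusic-hoehn} we take the scheme of exposing more and more points along one side of an approximating arc.  The main new observation is that the factorizations through a fixed map are closed under pointwise maximum.  If one always takes the largest factorization, then Ramsey's theorem removes the obstructions at all marked points at once.  We also prove a drawing lemma suited to these obstructions, and we use Moore's decomposition theorem in place of approximation theory.  The proof does not use the results of \cite{aah} or \cite{minc-transue}, and so gives new proofs of them.

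\subsection{Overview of paper}
\label{sec:overview}

In Section~\ref{sec:presentations} we encode arc-like continua by inverse systems of finite sets.  Section~\ref{sec:inversions} introduces inversions, which are the obstruction to exposing several points at once.  In Section~\ref{sec:lifts} we eliminate inversions, and in Section~\ref{sec:drawing} we draw maps without inversions in the plane.  Theorem~\ref{thm:main} is proved in Section~\ref{sec:main proof}, and Theorem~\ref{thm:converse} in Section~\ref{sec:converse}.  Section~\ref{sec:discussion} contains corollaries and questions.

\subsection{Preliminaries}
\label{sec:prelim}

A \emph{continuum} is a non-empty compact connected metric space.  It is \emph{arc-like} if it has chain covers of arbitrarily small mesh, where a \emph{chain} is a finite sequence of open sets $U_1,\ldots,U_n$ such that $U_i \cap U_j \neq \emptyset$ exactly when $|i-j| \leq 1$.  Throughout, $X$ is a non-degenerate arc-like continuum with metric $d$; the degenerate case of our results is trivial.  Finite sets count as countable.

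We use the following standard facts (see \cite{bing,nadler1992}).  Subcontinua of $X$ are arc-like or degenerate, and no copy of one separates the plane.  The continuum $X$ contains no \emph{triod}, i.e.\ no continuum $M$ with a subcontinuum $L$ such that $M \smallsetminus L$ is the union of three non-empty mutually separated sets.  By the boundary bumping theorem, each component of a proper closed subset of a continuum meets the boundary of that subset, and each point of $X$ lies in arbitrarily small non-degenerate subcontinua.  We also need two classical theorems.

\begin{thmalph}[Moore \cite{moore1925}]
\label{thm:moore}
The quotient of $\mathbb{R}^2$ by an upper semicontinuous decomposition into continua which do not separate $\mathbb{R}^2$ is homeomorphic to $\mathbb{R}^2$.
\end{thmalph}

\begin{thmalph}[Ramsey \cite{ramsey}]
\label{thm:ramsey}
If the two-element subsets of an infinite set are colored with finitely many colors, then there is an infinite subset all of whose two-element subsets have the same color.
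\end{thmalph}

The \emph{Mazurkiewicz metric} on $X$ is given by
\[ d^*(x,y) = \inf \{\diam K: K \textrm{ is a subcontinuum of $X$ containing $x$ and $y$}\} .\]

\begin{lem}
\label{lem:suslinean}
For $S \subseteq X$, the following are equivalent:
\begin{enumerate}
\item $S$ is Suslinean in $X$;
\item $S$ is separable in the metric $d^*$;
\item for each $\varepsilon > 0$, $S$ is covered by countably many subcontinua of $X$ of diameter less than $\varepsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
If (2) fails, then for some $\varepsilon > 0$ there are uncountably many points of $S$ at pairwise $d^*$-distances greater than $\varepsilon$.  Non-degenerate continua of diameter less than $\varepsilon/2$ through these points are pairwise disjoint, so (1) fails.

Assume (2).  For each $z$ in a countable $d^*$-dense subset of $S$, take the closure of the union of all subcontinua of diameter less than $\varepsilon/3$ which contain $z$.  These continua witness (3).

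Finally, suppose that (3) holds and (1) fails.  For some $\varepsilon > 0$, there are uncountably many pairwise disjoint continua of diameter greater than $\varepsilon$ which meet $S$.  Three of them, $K_1,K_2,K_3$, meet the same continuum $L$ of diameter less than $\varepsilon$.  Then $L \cup K_1 \cup K_2 \cup K_3$ is a triod, a contradiction.
\end{proof}

By (3), a subcontinuum of $X$ is Suslinean in $X$ if and only if it is a Suslinean continuum.  It is clear that subsets and countable unions of sets which are Suslinean in $X$ are Suslinean in $X$.

\section{Discrete presentations of arc-like continua}
\label{sec:presentations}

A \emph{discrete arc} is a non-empty finite set of consecutive integers.  An \emph{interval} in a discrete arc is a subset which is itself a discrete arc, and $[a,b]$ will always denote $\{x \in \mathbb{Z}: a \leq x \leq b\}$.  A function $g$ between discrete arcs is \emph{simplicial} if $|g(x) - g(y)| \leq 1$ whenever $|x-y| \leq 1$.  Such a function takes intervals to intervals.

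Let $\langle T_n,p_n \rangle_{n \geq 1}$ be an inverse system of discrete arcs with simplicial maps $p_n \colon T_{n+1} \to T_n$, not necessarily onto.  For $n < m$, write $p_n^m = p_n \circ \cdots \circ p_{m-1}$.  A \emph{thread} is a sequence $u = \langle u_n \rangle$ with $u_n \in T_n$ and $p_n(u_{n+1}) = u_n$ for all $n$.  The threads form a compact subspace of $\prod T_n$.  By compactness, if $F_n \subseteq T_n$ are non-empty sets with $p_n(F_{n+1}) \subseteq F_n$, then some thread has $u_n \in F_n$ for all $n$.

\begin{defn}
A \emph{presentation} of $X$ is such an inverse system together with a continuous map $\theta$ from its space of threads onto $X$, such that $\theta(u) = \theta(v)$ if and only if $|u_n - v_n| \leq 1$ for all $n$.
\end{defn}

This way of recording a sequence of chain covers is well known; compare \cite{irwin-solecki}.

\begin{lem}
\label{lem:presentation}
The continuum $X$ has a presentation.  Moreover, every presentation has the following properties.
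\begin{enumerate}
\item Each point of $X$ is the image of at most two threads.
\item For each $\varepsilon > 0$ there is $n$ such that $d(\theta(u),\theta(v)) < \varepsilon$ whenever $|u_n - v_n| \leq 1$.
\item If a continuum $K \subseteq X$ contains $\theta(u)$ and $\theta(v)$, and $u_n \leq j \leq v_n$, then there is a thread $w$ with $w_n = j$ and $\theta(w) \in K$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose chain covers $\{U_n(j): j \in T_n\}$ of $X$ with meshes tending to $0$, and functions $p_n$ with $\overline{U_{n+1}(j)} \subseteq U_n(p_n(j))$.  Each $p_n$ is simplicial.  Let $\theta(u)$ be the unique point of $\bigcap_n U_n(u_n)$.  Then $\theta$ is continuous.  It is onto, since for each $x \in X$ some thread passes through the sets $\{j: x \in U_n(j)\}$.  Finally, $\theta(u) = \theta(v)$ if and only if $U_n(u_n)$ meets $U_n(v_n)$ for all $n$.  So this is a presentation.

Three distinct threads have three distinct coordinates at some level, and two of these differ by at least $2$.  This gives (1).  The compact sets $\{\langle u,v \rangle: |u_n - v_n| \leq 1\}$ decrease to the set where $\theta(u) = \theta(v)$, which gives (2).  If (3) failed, then the disjoint closed sets $\theta(\{w: w_n < j\})$ and $\theta(\{w: w_n > j\})$ would cover $K$, and both would meet $K$.
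\end{proof}

\section{Inversions and factorizations}
\label{sec:inversions}

For intervals $A$ and $B$, write
\[ A \prec B \quad \textrm{if} \quad \min A < \min B \textrm{ and } \max A < \max B .\]
If neither of $A,B$ contains the other, then either $A \prec B$ or $B \prec A$.

\begin{defn}
\label{defn:inversion}
Let $g \colon T \to J$ be a simplicial map and let $Z \subseteq T$.  A \emph{$Z$-interval} is an interval in $T$ which meets $Z$.  A \emph{$Z$-inversion} of $g$ is a pair $\langle A,B \rangle$ of $Z$-intervals such that $A \prec B$ and $g(B) \prec g(A)$.
\end{defn}

When $Z = \{z\}$, an inversion exists exactly when there are $r < z < l$ with $g(r) > g(x) > g(l)$ for all $r < x < l$.  So inversions generalize the negative radial departures of \cite{aah-radial}.

If $g(B) \prec g(A)$, then neither of $A,B$ contains the other.  Hence a map $g$ with no $Z$-inversions has the following property:
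\begin{equation}
\label{eq:star}
\textrm{if $A,B$ are $Z$-intervals and $\min A \leq \min B$, then $g(B) \not\prec g(A)$.}
\end{equation}

\begin{defn}
A simplicial map $s \colon T \to J$ \emph{respects} $Z \subseteq T$ if it is onto and, for each $z \in Z$, we have $s(x) \leq s(z)$ for all $x \leq z$, and $s(x) \geq s(z)$ for all $x \geq z$.
\end{defn}

\begin{lem}
\label{lem:descend}
Suppose that $s \colon T \to J$ respects $Z$, that $h \colon J \to I$ is simplicial, and that $Z' \subseteq Z$.  If $h \circ s$ has no $Z'$-inversions, then $h$ has no $s(Z')$-inversions.
\end{lem}

\begin{proof}
Let $\langle A',B' \rangle$ be an $s(Z')$-inversion of $h$, and choose $a,b \in Z'$ with $s(a) \in A'$ and $s(b) \in B'$.  Since $s$ respects $Z$, there is a largest $x_1 \leq a$ with $s(x_1) = \min A'$, and a least $x_2 \geq a$ with $s(x_2) = \max A'$.  The interval $A = [x_1,x_2]$ contains $a$ and satisfies $s(A) = A'$.  In the same way, choose an interval $B$ containing $b$ with $s(B) = B'$.

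Neither of $A,B$ contains the other.  Choose $x \in B$ with $s(x) = \max B'$.  Then $s(x) > \max A' \geq s(a)$, so $x \notin A$ and $x > a$.  Thus $x > \max A$, and so $A \prec B$.  Hence $\langle A,B \rangle$ is a $Z'$-inversion of $h \circ s$.
\end{proof}

The next lemma plays the role of the contour factorization in \cite{aah}.  The point is that the bound does not depend on $T$.

\begin{lem}
\label{lem:bounded}
Let $f \colon T \to I$ be simplicial and let $Z \subseteq T$.  There are a discrete arc $J$ with $|J| \leq (|Z|+1)|I|^2$, and simplicial maps $s \colon T \to J$ and $t \colon J \to I$, such that $f = t \circ s$ and $s$ respects $Z$.
\end{lem}

\begin{proof}
Among all factorizations $f = t \circ s$ in which $s$ respects $Z$, choose one with $|J|$ least.  There is at least one, with $s$ the identity.  Call an interval $[u,v] \subseteq J$ \emph{reducible} if:
\begin{itemize}
\item no point of $s(Z)$ lies strictly between $u$ and $v$;
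\item $t([u,v])$ is the interval with endpoints $t(u)$ and $t(v)$; and
\item $v - u > \ell$, where $\ell = |t(v) - t(u)|$.
\end{itemize}
Given a reducible interval, define
\[ r(y) = \begin{cases}
y & \textrm{if } y \leq u \\
u + |t(y) - t(u)| & \textrm{if } u \leq y \leq v \\
y - (v-u-\ell) & \textrm{if } y \geq v .
\end{cases} \]
This is a simplicial map onto a shorter discrete arc, and it respects $s(Z)$.  The value $r(y)$ determines $t(y)$, so $t = t' \circ r$ for some function $t'$.  Each pair of consecutive points in the range of $r$ is the image of a pair of consecutive points, so $t'$ is simplicial.  Since $r \circ s$ respects $Z$, this contradicts minimality.  Thus no interval is reducible.

In particular $t(y) \neq t(y+1)$ for all $y,y+1 \in J$.  The set $s(Z)$ cuts $J$ into at most $|Z|+1$ intervals, which overlap only at their endpoints.  Divide one of these into its maximal subintervals on which $t$ is monotone, and let $\ell_1,\ldots,\ell_k \in [1,|I|-1]$ be their lengths, in order.  If $\ell_{i-1} \geq \ell_i \leq \ell_{i+1}$ for some $1 < i < k$, then the $i$-th subinterval, extended by $\ell_i$ steps on each side, is reducible.  So this does not happen, and $\ell_1,\ldots,\ell_k$ consists of a strictly increasing sequence followed by a strictly decreasing one.  Each value occurs at most twice, whence $\sum \ell_i \leq |I|(|I|-1)$.  Therefore $|J| \leq (|Z|+1)|I|(|I|-1) + 1 \leq (|Z|+1)|I|^2$.
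\end{proof}

\section{Maximal lifts}
\label{sec:lifts}

This section contains the central argument of the paper.  For a set $Z$ of threads, we write $Z_k = \{z_k: z \in Z\}$.

\begin{prop}
\label{prop:lift}
Let $\langle T_k,p_k \rangle$ be an inverse system of discrete arcs and simplicial maps, and let $Z$ be a finite set of threads.  Let $n \geq 1$, and let $M$ be an infinite set of integers greater than $n$.  Then there exist $m \in M$, an infinite set $M' \subseteq M$ with $\min M' > m$, a discrete arc $J$, and simplicial maps $s \colon T_m \to J$ and $t \colon J \to T_n$, such that:
\begin{enumerate}
\item $t \circ s = p_n^m$;
\item for each $k \in M'$, the map $s \circ p_m^k$ has no $Z_k$-inversions; and
\item if $Z' \subseteq Z$, and $h \colon T_n \to I$ is a simplicial map such that $h \circ p_n^m$ has no $Z'_m$-inversions, then $h \circ t$ has no $s(Z'_m)$-inversions.
\end{enumerate}
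\end{prop}

\begin{proof}
For each $k \in M$, apply Lemma~\ref{lem:bounded} to $p_n^k$ and $Z_k$, and translate the middle discrete arc so that it starts at $0$.  The size of this arc is bounded independently of $k$.  After replacing $M$ by an infinite subset, we therefore have a single map $t \colon J \to T_n$, and points $\bar{z} \in J$ for $z \in Z$, with the following property.  For each $k \in M$ there is a map $s_k^\circ \colon T_k \to J$ which respects $Z_k$ and satisfies $t \circ s_k^\circ = p_n^k$ and $s_k^\circ(z_k) = \bar{z}$ for all $z \in Z$.

For $k \in M$, call a simplicial map $\sigma \colon T_k \to J$ a \emph{lift} if $t \circ \sigma = p_n^k$ and $\sigma(z_k) = \bar{z}$ for all $z \in Z$.  The pointwise maximum of two lifts is simplicial, and agrees at each point with one of the two, so it is a lift.  Hence there is a pointwise largest lift $\sigma_k \colon T_k \to J$.  Comparing it with the lift $s_k^\circ$ gives
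\begin{equation}
\label{eq:right}
\sigma_k(x) \geq \bar{z} \quad \textrm{whenever } z \in Z \textrm{ and } x \geq z_k .
\end{equation}
If $i < k$ belong to $M$, then $\sigma_i \circ p_i^k$ is a lift, and so
\begin{equation}
\label{eq:increase}
\sigma_i \circ p_i^k \leq \sigma_k .
\end{equation}

Let $i < j$ belong to $M$.  Say that a $Z_j$-inversion $\langle A,B \rangle$ of $\sigma_i \circ p_i^j$ has \emph{type} $\langle b,\lambda,\rho \rangle$ if $b \in Z$, $b_j \in B$, and $\sigma_i \circ p_i^j(A) = [\lambda,\rho]$.  In that case $\sigma_i \circ p_i^j$ is less than $\rho$ throughout $B$, and is less than $\lambda$ somewhere in $B$.  Every inversion has at least one type, and there are only finitely many types.

\begin{claim}
\label{claim:no repeat}
If $i < j < k$ belong to $M$, then $\sigma_i \circ p_i^j$ and $\sigma_j \circ p_j^k$ do not have inversions of the same type.
\end{claim}

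\begin{proof}[Proof of Claim~\ref{claim:no repeat}]
\renewcommand{\qedsymbol}{$\square$ (Claim~\ref{claim:no repeat})}
Let $g = \sigma_i \circ p_i^j$, and let $\langle A,B \rangle$ be an inversion of $g$ of type $\langle b,\lambda,\rho \rangle$.  Choose $a \in Z$ with $a_j \in A$, and $r \in A$ with $g(r) = \rho$.  Then $r \notin B$, and since $A \prec B$ we get $r < \min B \leq b_j$.  By \eqref{eq:increase}, $\sigma_j(r) \geq \rho$.

Next, $\sigma_j(x) \geq \lambda$ for every $x > r$.  Indeed, if $x \in A$, then $\sigma_j(x) \geq g(x) \geq \lambda$ by \eqref{eq:increase}.  Otherwise $x > \max A \geq a_j$, and $\sigma_j(x) \geq \bar{a} = g(a_j) \geq \lambda$ by \eqref{eq:right}.

Now suppose that $\sigma_j \circ p_j^k$ has an inversion $\langle A',B' \rangle$ of type $\langle b,\lambda,\rho \rangle$.  The interval $p_j^k(B')$ contains $b_j$, and $\sigma_j < \rho$ on it, so it does not contain $r$.  It therefore lies to the right of $r$, where $\sigma_j \geq \lambda$.  But $\sigma_j \circ p_j^k$ is less than $\lambda$ somewhere in $B'$, a contradiction.
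\end{proof}

Color each pair $i < j$ from $M$ with $0$ if $\sigma_i \circ p_i^j$ has no $Z_j$-inversions, and otherwise with a type of one of its inversions.  By Theorem~\ref{thm:ramsey}, all pairs from some infinite set $M^* \subseteq M$ have the same color.  By Claim~\ref{claim:no repeat}, this color is $0$.  Put $m = \min M^*$, $M' = M^* \smallsetminus \{m\}$, and $s = \sigma_m$.  Then (1) and (2) hold.

For (3), we have $h \circ p_n^m = (h \circ t) \circ s_m^\circ$.  By Lemma~\ref{lem:descend}, $h \circ t$ has no $s_m^\circ(Z'_m)$-inversions, and $s_m^\circ(Z'_m) = s(Z'_m)$.
\end{proof}

\begin{thm}
\label{thm:no inversions}
For any points $z^1,z^2,\ldots \in X$, there are a presentation $\langle J_k,g_k \rangle$, $\theta$ of $X$ and threads $v^1,v^2,\ldots$ such that $\theta(v^i) = z^i$ for each $i$, and $g_k$ has no $\{v^1_{k+1},\ldots,v^k_{k+1}\}$-inversions for each $k$.
\end{thm}

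\begin{proof}
Start with any presentation $\langle T_n,p_n \rangle$, $\theta_0$.  Choose threads $u^i$ with $\theta_0(u^i) = z^i$, and let $Z^k = \{u^1,\ldots,u^k\}$.  Put $m_0 = 1$ and $M_0 = \{2,3,\ldots\}$.  Recursively, for $k \geq 1$, apply Proposition~\ref{prop:lift} to $Z^k$, $m_{k-1}$ and $M_{k-1}$.  This gives $m_k \in M_{k-1}$, an infinite set $M_k$ of integers greater than $m_k$, and maps
\[ T_{m_k} \xrightarrow{\;s_k\;} J_k \xrightarrow{\;t_k\;} T_{m_{k-1}} \]
whose composition is $p_{m_{k-1}}^{m_k}$.  Define $g_k = s_k \circ t_{k+1} \colon J_{k+1} \to J_k$.

For a thread $u$ of $\langle T_n,p_n \rangle$, the sequence $\psi(u) = \langle s_k(u_{m_k}) \rangle_{k \geq 1}$ is a thread of $\langle J_k,g_k \rangle$.  The map $\psi$ is a homeomorphism between the two spaces of threads: its inverse sends $v$ to the thread $u$ with $u_{m_{k-1}} = t_k(v_k)$ for all $k$.  All maps involved are simplicial, so both $\psi$ and $\psi^{-1}$ preserve the relation of differing by at most $1$ in every coordinate.  Hence $\langle J_k,g_k \rangle$ and $\theta = \theta_0 \circ \psi^{-1}$ form a presentation of $X$.  Let $v^i = \psi(u^i)$.

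Since $m_{k+1} \in M_k$, property (2) at stage $k$ says that $s_k \circ p_{m_k}^{m_{k+1}}$ has no $Z^k_{m_{k+1}}$-inversions.  Apply property (3) at stage $k+1$, with $h = s_k$ and $Z' = Z^k$.  It says that $g_k$ has no inversions for the set $s_{k+1}(Z^k_{m_{k+1}}) = \{v^1_{k+1},\ldots,v^k_{k+1}\}$.
\end{proof}

\section{Drawing maps without inversions}
\label{sec:drawing}

We will draw a map by letting two strands hang down from each marked point, and timing their movements so that they stay in order from left to right.

A \emph{walk} is a simplicial map whose domain has the form $[0,m]$.  A \emph{schedule} for an ordered pair of walks $P,Q$, with domains $[0,m]$ and $[0,n]$, is a pair of non-decreasing surjections $\alpha \colon [0,N] \to [0,m]$ and $\beta \colon [0,N] \to [0,n]$ such that $P \circ \alpha \leq Q \circ \beta$.  The next lemma is a one-sided relative of the mountain climbing theorem.  Greedy arguments of this kind are familiar in scheduling theory; compare \cite{abdelwahab-kameda}.

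\begin{lem}
\label{lem:schedule}
Let $P$ and $Q$ be walks with domains $[0,m]$ and $[0,n]$.  Suppose that:
\begin{enumerate}[label=(\alph*)]
\item there are no $i,j$ with $Q([0,j]) \prec P([0,i])$; and
\item $\min P \leq \min Q$, and $Q(n)$ is at least as large as every value of $P$ and of $Q$.
\end{enumerate}
Then there is a schedule for $P,Q$.
\end{lem}

\begin{proof}
By (a), $P(0) \leq Q(0)$.  Call $\langle i,j \rangle$ \emph{reachable} if one can get to it from $\langle 0,0 \rangle$ by increasing one coordinate at a time by $1$, visiting only pairs $\langle x,y \rangle$ with $P(x) \leq Q(y)$.  We must show that $\langle m,n \rangle$ is reachable.  Among the reachable pairs with
\[ P(i) = \min P([0,i]) \quad \textrm{and} \quad Q(j) = \max Q([0,j]) ,\]
choose one with $i+j$ largest.  If $j = n$, we are done by (b).

Suppose $j < n$.  By (b), there is a least $j' > j$ with $Q(j') \geq Q(j)$.  By maximality, $\langle i,j' \rangle$ is not reachable, so there is $j''$ with $j < j'' < j'$ and $Q(j'') < P(i)$.  By (b) again, there is a least $i'$ with $P(i') < P(i)$, and necessarily $i' > i$.  Now $\min Q([0,j'']) < P(i) = \min P([0,i'-1])$, so (a) gives
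\[ \max P([0,i'-1]) \leq \max Q([0,j'']) = Q(j) .\]
Hence $\langle i',j \rangle$ is reachable, which contradicts maximality.
\end{proof}

For $j \in \mathbb{Z}$, let $R_j$ be the square $\{\langle x,y \rangle \in \mathbb{R}^2: |x-j| \leq \frac{1}{2}, \; 0 \leq y \leq 1\}$, and let $H_j$ be its top side.  For a discrete arc $T$, let $R(T) = \bigcup_{j \in T} R_j$.  The following lemma should be compared with the drawing lemma of \cite[Section~3]{anusic-hoehn}, which assumes removability of visors instead.

\begin{lem}
\label{lem:drawing}
Let $g \colon T \to J$ be a simplicial map with no $Z$-inversions, where $\emptyset \neq Z \subseteq T$.  There is an embedding $e$ of $R(T)$ in the interior of $R(J)$ such that:
\begin{enumerate}
\item $e(R_x) \subseteq R_{g(x)}$ for each $x \in T$; and
\item for each $z \in Z$, there is an arc in $R_{g(z)}$ from a point of $H_{g(z)}$ to a point of $e(H_z)$, which meets $e(R(T))$ only in the latter point.
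\end{enumerate}
\end{lem}

\begin{proof}
\textbf{Step 1: Extending the ends.}  If $g(\max T) < \max J$, add a new last point $y$ to $T$, with $g(y) = g(y-1) + 1$.  In any new inversion $\langle A,B \rangle$ we would have $y \in B \smallsetminus A$.  Deleting $y$ from $B$ does not change $\min g(B)$ and does not increase $\max g(B)$, so this would contradict \eqref{eq:star} for the original map.  Thus no inversion is created.  Symmetrically, if $g(\min T) > \min J$, we may add a new first point $y$ with $g(y) = g(y+1) - 1$.  An embedding for the extended map restricts to one for the original map.  So we may assume that
\[ T = [0,L], \quad g(0) = \min J, \quad g(L) = \max J .\]

\medskip
\noindent \textbf{Step 2: Scheduling neighboring strands.}  Let $z_1 < \cdots < z_n$ be the points of $Z$.  For $1 \leq i < n$, let $m_i$ be the last point of $[z_i,z_{i+1}]$ at which $g$ attains its maximum over that interval.  Define walks $W_1,\ldots,W_{2n}$ in $T$ by listing their values:
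\begin{align*}
W_1 &: \quad z_1, z_1 - 1, \ldots, 0 ; \\
W_{2i} &: \quad z_i, z_i + 1, \ldots, L && (1 \leq i \leq n) ; \\
W_{2i+1} &: \quad z_{i+1}, z_{i+1} - 1, \ldots, m_i, m_i + 1, \ldots, L && (1 \leq i < n) .
\end{align*}
We find a schedule for $g \circ W_k$, $g \circ W_{k+1}$ for each $k < 2n$.

Let $k = 2i-1$.  Initial parts of $W_k$ and $W_{k+1}$ cover $Z$-intervals $A$ and $B$ with $\min A \leq z_i = \min B$.  So condition (a) of Lemma~\ref{lem:schedule} follows from \eqref{eq:star}.  The walk $g \circ W_{k+1}$ ends at $\max J$.  Also $\min (g \circ W_k) \leq \min (g \circ W_{k+1})$: for $i = 1$ because $g(0) = \min J$, and for $i > 1$ because $W_k$ visits every point which $W_{k+1}$ visits.  Thus (b) holds, and a schedule exists.

Let $k = 2i$.  Let $P$ and $Q$ be the parts of $g \circ W_k$ and $g \circ W_{k+1}$ up to the first visits of $W_k$ and $W_{k+1}$ to $m_i$.  Again (a) follows from \eqref{eq:star}.  The last value of $Q$ is $g(m_i)$, which is the largest value of both walks.  If $\min Q < \min P$, then $\min Q = g(l)$ for some $m_i < l \leq z_{i+1}$.  By the choice of $m_i$ we would then have $g([l,z_{i+1}]) \prec g([z_i,m_i])$, contrary to \eqref{eq:star}.  So (b) holds, and there is a schedule for $P,Q$.  Continue it by letting $W_k$ and $W_{k+1}$ move together from $m_i$ to $L$.

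\medskip
\noindent \textbf{Step 3: Combining the schedules.}  Suppose $\alpha$ and $\beta$ are non-decreasing surjections from discrete arcs onto the same discrete arc.  By repeating points until corresponding fibers have equal size, we obtain non-decreasing surjections $\mu,\nu$ with a common domain and with $\alpha \circ \mu = \beta \circ \nu$.  Use this to synchronize the two parameterizations of $W_2$ from Step~2, then those of $W_3$, and so on.  The result is a family of walks $w_1,\ldots,w_{2n} \colon [0,N] \to T$, where $w_k$ is $W_k$ with some terms repeated, such that
\[ g(w_1(\tau)) \leq g(w_2(\tau)) \leq \cdots \leq g(w_{2n}(\tau)) \quad \textrm{for all } \tau \in [0,N] .\]
Each schedule from Step~2 has merely been slowed down.  So for $1 \leq i < n$ there is a time $\tau_i$ such that $w_{2i}(\tau_i) = w_{2i+1}(\tau_i) = m_i$, and both of these walks are monotone on $[0,\tau_i]$.  Since $z_i \neq z_{i+1}$, we have $\tau_i > 0$.

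\medskip
\noindent \textbf{Step 4: The drawing.}  Let $\gamma_k$ be the polygonal line with successive vertices
\[ \left\langle g(w_k(\tau)) + \frac{k}{8n}, \; 1 - \frac{\tau+1}{N+2} \right\rangle, \quad \tau = 0,\ldots,N .\]
Give the vertex at time $\tau$ the \emph{label} $w_k(\tau)$.  A vertex with label $x$ lies in the interior of $R_{g(x)}$.  Each $\gamma_k$ descends strictly, and at every height $\gamma_k$ is strictly to the left of $\gamma_{k+1}$.

For $1 \leq i \leq n$, join the top vertices of $\gamma_{2i-1}$ and $\gamma_{2i}$, both labelled $z_i$, by a horizontal segment.  For $1 \leq i < n$, delete the parts of $\gamma_{2i}$ and $\gamma_{2i+1}$ after time $\tau_i$, and join their new bottom vertices, both labelled $m_i$, by a horizontal segment.  Each added segment joins two neighboring lines, and meets nothing else.  We obtain a polygonal arc $\Gamma$ in the interior of $R(J)$, which we orient so that it runs up $\gamma_1$, down $\gamma_2$, up $\gamma_3$, and so on.  Along $\Gamma$, the labels run from $0$ to $L$ in steps of $0$ or $1$.

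Cut each edge of $\Gamma$ whose ends have different labels $x$ and $x+1$.  If $g(x) \neq g(x+1)$, cut it where it crosses the common side of $R_{g(x)}$ and $R_{g(x+1)}$; otherwise cut it at its midpoint.  This divides $\Gamma$ into consecutive subarcs $\Gamma_x$, $x \in T$, and $\Gamma_x$ lies in the interior of $R_{g(x)}$ except possibly for its endpoints.  Thicken $\Gamma$ to a narrow polygonal band.  Divide the band at the cut points by short transverse segments, taken along the common side of the two squares in the first case.  If the band is narrow enough, the piece containing $\Gamma_x$ is a disk in $R_{g(x)}$.

Let $e$ be a homeomorphism of $R(T)$ onto the band, which takes $R_x$ to the piece containing $\Gamma_x$, and takes the top side of $R(T)$ to the bank of the band on the left-hand side of $\Gamma$.  Then (1) holds.  The top segment with label $z_i$ is part of $\Gamma_{z_i}$, it is traversed from left to right, and no point of $\Gamma$ is higher.  So the vertical segment descending from $H_{g(z_i)}$ toward its midpoint first meets the band in $e(H_{z_i})$.  This gives (2).
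\end{proof}

\section{Proof of the Main Theorem}
\label{sec:main proof}

Let $S$ be non-empty and Suslinean in $X$.  By Lemma~\ref{lem:suslinean}, there is a sequence $z^1,z^2,\ldots$ which is $d^*$-dense in $S$.  Let $\langle J_k,g_k \rangle$, $\theta$, and $v^1,v^2,\ldots$ be given by Theorem~\ref{thm:no inversions}.  Let $e_k \colon R(J_{k+1}) \to R(J_k)$ be given by Lemma~\ref{lem:drawing}, applied to $g_k$ and $\{v^1_{k+1},\ldots,v^k_{k+1}\}$.

Put $E_k = e_1 \circ \cdots \circ e_{k-1} \colon R(J_k) \to \mathbb{R}^2$, with $E_1$ the inclusion, and let $D_k = E_k(R(J_k))$.  For $j \in J_k$, call $D_k(j) = E_k(R_j)$ a \emph{cell of level $k$}.  Two cells of level $k$ meet exactly when their indices differ by at most $1$.  Also $D_{k+1}(j) \subseteq D_k(g_k(j))$, and the disk $D_{k+1}$ lies in the interior of $D_k$.  Let $Y = \bigcap_k D_k$.  We will obtain a copy of $X$ by collapsing subcontinua of $Y$.

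For $y \in Y$, some thread $u$ passes through the sets $\{j: y \in D_k(j)\}$.  Any two such threads differ by at most $1$ in each coordinate.  So we may define $\varphi \colon Y \to X$ by $\varphi(y) = \theta(u)$.

\begin{claim}
\label{claim:fibers}
The map $\varphi$ is continuous and onto, and its fibers are continua which do not separate the plane.  For each $k$, each fiber lies in one cell, or in two consecutive cells, of level $k$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:fibers}]
\renewcommand{\qedsymbol}{$\square$ (Claim~\ref{claim:fibers})}
For fixed $k$, sufficiently close points cannot lie in disjoint cells of level $k$.  So $\varphi$ is continuous by Lemma~\ref{lem:presentation}(2).  Let $x \in X$.  By Lemma~\ref{lem:presentation}(1), $\theta^{-1}(x) = \{u,v\}$, where possibly $u = v$.  The sequences $D_k(u_k)$ and $D_k(v_k)$ are decreasing, so
\[ \varphi^{-1}(x) = \bigcap_k D_k(u_k) \; \cup \; \bigcap_k D_k(v_k) = \bigcap_k \left( D_k(u_k) \cup D_k(v_k) \right) .\]
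Since $|u_k - v_k| \leq 1$, this is the intersection of a decreasing sequence of closed disks.  It is therefore a continuum with connected complement.
\end{proof}

The fibers of $\varphi$, together with the points of $\mathbb{R}^2 \smallsetminus Y$, form an upper semicontinuous decomposition of the plane.  By Theorem~\ref{thm:moore}, there is a quotient map $\pi \colon \mathbb{R}^2 \to \mathbb{R}^2$ whose fibers are the elements of this decomposition.  The formula $\Phi \circ \varphi = \pi {\restriction}_Y$ defines an embedding $\Phi \colon X \to \mathbb{R}^2$, with $\pi^{-1}(\Phi(X)) = Y$.  For each thread $u$,
\begin{equation}
\label{eq:cells}
\bigcap_k \pi(D_k(u_k)) = \pi \Big( \bigcap_k D_k(u_k) \Big) = \{\Phi(\theta(u))\} .
\end{equation}

\begin{claim}
\label{claim:small}
The numbers $\delta_k = \max_j \diam \pi(D_k(j))$ tend monotonically to $0$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:small}]
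\renewcommand{\qedsymbol}{$\square$ (Claim~\ref{claim:small})}
The sequence is non-increasing because the cells are nested.  If its limit $\delta$ were positive, then some thread would pass through the sets $\{j: \diam \pi(D_k(j)) \geq \delta\}$.  This contradicts \eqref{eq:cells}.
\end{proof}

\begin{claim}
\label{claim:accessible}
For each $x \in S$, the point $\Phi(x)$ is accessible.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:accessible}]
\renewcommand{\qedsymbol}{$\square$ (Claim~\ref{claim:accessible})}
Let $c_k^i = E_k(\langle v_k^i,1 \rangle)$, a point on the top side of the cell $D_k(v_k^i)$.  The set $Y$ misses the boundary of every $D_k$.  Hence there are two kinds of paths in $\mathbb{R}^2 \smallsetminus Y$.
\begin{enumerate}[label=(\roman*)]
\item If $i \leq k$, there is a path from $c_k^i$ to $c_{k+1}^i$ inside $D_k(v_k^i)$.  It runs along the top side of $D_k(v_k^i)$, then along the image under $E_k$ of the arc from Lemma~\ref{lem:drawing}(2), and then along the top side of $D_{k+1}(v_{k+1}^i)$.
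\item For any $i,i',k$, there is a path from $c_k^i$ to $c_k^{i'}$ along the top side of $D_k$.  It is covered by the cells $D_k(j)$ with $j$ between $v_k^i$ and $v_k^{i'}$, inclusive.
\end{enumerate}

Since $x$ is in the $d^*$-closure of $\{z^1,z^2,\ldots\}$, there are indices $i(n)$ and continua $K_n \subseteq X$ containing $x$ and $z^{i(n)}$, with $\diam K_n \to 0$.  Choose $k(1) < k(2) < \cdots$ with $k(n) \geq i(n)$.  Let $\lambda_n$ be the path which goes from $c_{k(n)}^{i(n)}$ to $c_{k(n+1)}^{i(n)}$ by paths of kind (i), and then to $c_{k(n+1)}^{i(n+1)}$ by a path of kind (ii).

Each point of $\lambda_n$ lies in a cell of level at least $k(n)$ whose image under $\pi$ meets $\Phi(K_n \cup K_{n+1})$.  For the first part of $\lambda_n$, this holds by \eqref{eq:cells}, since $\theta(v^{i(n)}) \in K_n$.  For the second part, it holds by \eqref{eq:cells} and Lemma~\ref{lem:presentation}(3), applied to the continuum $K_n \cup K_{n+1}$.  So the path $\pi \circ \lambda_n$ misses $\Phi(X)$, and stays within distance
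\[ \delta_{k(n)} + \diam \Phi(K_n \cup K_{n+1}) \]
of $\Phi(x)$.  This bound tends to $0$.  Traversing $\pi \circ \lambda_1, \pi \circ \lambda_2, \ldots$ in succession, and ending at $\Phi(x)$, gives the required path.
\end{proof}

This proves Theorem~\ref{thm:main}.

To see that $\Phi$ is thin, note that by Claim~\ref{claim:fibers}, the sets $\pi(D_k(j))$ and $\pi(D_k(j'))$ are disjoint when $|j-j'| \geq 4$.  Group the cells of level $k$ into consecutive blocks of three, the last block possibly smaller.  The images of the blocks are continua of diameter at most $3\delta_k$ which cover $\Phi(X)$, and only consecutive ones meet.  Small connected open neighborhoods of them form a chain.

\section{Obstructions to accessibility}
\label{sec:converse}

The following lemma is a variant of Moore's theorem on triods in the plane \cite{moore1928}.  We include a proof of the form we need.

\begin{lem}
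\label{lem:triods}
Let $X \subset \mathbb{R}^2$ be arc-like.  Let $\mathcal{K}$ be a family of pairwise disjoint subcontinua of $X$, such that each $K \in \mathcal{K}$ satisfies one of the following:
\begin{enumerate}[label=(\Roman*)]
\item $K$ contains three accessible points of $X$;
\item $K = A \cup B$, where $A,B$ are continua, neither contains the other, and $A \cap B$ contains an accessible point of $X$.
\end{enumerate}
Then $\mathcal{K}$ is countable.
\end{lem}

\begin{proof}
To each $K \in \mathcal{K}$ we assign a continuum $K' \subseteq K$, three open round disks $U_1,U_2,U_3$ with rational centers and radii and with pairwise disjoint closures, and rational points $c_i \in U_i$.

In case (I), let $K' = K$, and choose the disks around the three accessible points.  Choose $c_i$ so that it is joined to the $i$-th of these points by a path which, apart from its last point, lies in $U_i \smallsetminus X$.

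In case (II), let $x \in A \cap B$ be accessible.  Choose $U_1$ to meet $A$ and have closure disjoint from $B$, choose $U_2$ to meet $B$ and have closure disjoint from $A$, and choose $U_3$ around $x$.  Let $c_1,c_2$ be the centers of $U_1,U_2$, and choose $c_3$ for $x$ as in case (I).  Let $K'$ be the union of the components of $x$ in $A \smallsetminus U_1$ and in $B \smallsetminus U_2$.  Then $K'$ misses $U_1 \cup U_2$, and by boundary bumping it meets the boundaries of both disks.  So $c_1$ and $c_2$ are joined to $K'$ by radii.

If $\mathcal{K}$ is uncountable, then three members $K_1,K_2,K_3$ fall under the same case and have the same disks and points.  Let $V_i$ be the component of $c_i$ in $U_i \smallsetminus (K_1' \cup K_2' \cup K_3')$.  The sets $V_i$ are open, connected and pairwise disjoint.  For all $i$ and $j$, there is a path which ends in $K_j'$ and otherwise lies in $V_i$.

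Collapse each $K_j'$ to a point $y_j$.  The resulting space is a plane, by Theorem~\ref{thm:moore}.  For each $i$, take an arc from $y_1$ to $y_2$ through $V_i$, and then an arc from $y_3$ through $V_i$ which meets the first arc only at its own last point.  The union of these six arcs is a copy of the graph $K_{3,3}$, which is not planar.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Assume that $X \subset \mathbb{R}^2$ and that each point of $S$ is accessible.  Suppose that the set of non-tips of $S$ is not Suslinean in $X$.  By Lemma~\ref{lem:suslinean}, for some $\varepsilon > 0$ it has an uncountable subset $S'$ whose points are at pairwise $d^*$-distances greater than $\varepsilon$.

Let $x \in S'$.  If there are two subcontinua through $x$ of diameter less than $\varepsilon/4$, neither containing the other, let $K_x$ be their union.  Otherwise, since $x$ is not a tip, there are arbitrarily small continua joining $x$ to other points of $S$.  In this case let $K_x$ be the union of two of them, of diameter less than $\varepsilon/4$, chosen so that $K_x$ contains three points of $S$.  The continua $K_x$ have diameter less than $\varepsilon/2$, so they are pairwise disjoint.  This contradicts Lemma~\ref{lem:triods}.

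The last statement of the theorem follows from the first and from Theorem~\ref{thm:main}.
\end{proof}

\section{Discussion and questions}
\label{sec:discussion}

We begin with the sharpness of Theorem~\ref{thm:main}.  The equivalence of (1) and (2) below is the theorem of Minc and Transue \cite{minc-transue}.

\begin{cor}
\label{cor:aleph1}
For an arc-like continuum $X$, the following are equivalent:
\begin{enumerate}
\item $X$ is Suslinean;
\item $X$ can be made accessible;
\item every subset of $X$ of cardinality $\aleph_1$ can be made accessible.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem~\ref{thm:main} shows that (1) implies (2), and (2) trivially implies (3).  If (1) fails, choose three points in each of $\aleph_1$ pairwise disjoint non-degenerate subcontinua.  By Lemma~\ref{lem:triods}, the resulting set cannot be made accessible.
\end{proof}

The same argument gives a relative version.

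\begin{cor}
\label{cor:subcontinua}
The union of countably many subcontinua of an arc-like continuum $X$ can be made accessible, in an embedding of $X$, if and only if each of them is Suslinean.
\end{cor}

Next we extend the result of Anu\v{s}i\'{c} and Hoehn \cite{anusic-hoehn} on Knaster continua.

\begin{cor}
Let $X$ be an indecomposable arc-like continuum whose non-degenerate proper subcontinua are arcs.  Then the union of any countably many composants of $X$ can be made accessible.  If, in addition, all but countably many points of $X$ are non-endpoints of arcs in $X$, then a set can be made accessible if and only if it meets only countably many composants.
\end{cor}

\begin{proof}
Each composant is a countable union of proper subcontinua, so Corollary~\ref{cor:subcontinua} gives the first statement.  Under the additional hypothesis, every set has only countably many tips.  A set meeting uncountably many composants meets uncountably many pairwise disjoint arcs, so Theorem~\ref{thm:converse} gives the second statement.
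\end{proof}

For finitely many arcs, the following is the reformulation in \cite{aah} of Question~2 of that paper as a planarity problem for tree-like continua.

\begin{cor}
Let $X^+$ be a continuum obtained from an arc-like continuum $X$ by attaching finitely many pairwise disjoint arcs, or a sequence of pairwise disjoint arcs with diameters tending to $0$, each meeting $X$ in exactly one of its endpoints.  Then $X^+$ embeds in $\mathbb{R}^2$.
\end{cor}

\begin{proof}
Embed $X$ so that the attaching points are accessible.  Recursively choose an access arc for the $i$-th point, and shorten it so that it misses the earlier arcs and has diameter less than $1/i$.  The union of these arcs with $X$ is homeomorphic to $X^+$.
\end{proof}

As in \cite{aah}, call two plane embeddings $\Phi_1,\Phi_2$ of $X$ \emph{equivalent} if $\Phi_2 = h \circ \Phi_1$ for some homeomorphism $h$ of $\mathbb{R}^2$.  By \cite[Corollary~7.1]{aah}, there are uncountably many equivalence classes when $X$ contains a non-degenerate indecomposable continuum.  Such an $X$ is not Suslinean, so the next corollary strengthens that result.  It also answers \cite[Question~1]{aah} for continua which are not Suslinean.

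\begin{cor}
An arc-like continuum which is not Suslinean has $2^{\aleph_0}$ pairwise inequivalent plane embeddings.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:suslinean}, for some $\varepsilon > 0$, $X$ is not covered by countably many continua of diameter less than $\varepsilon$.  Cover $X$ by finitely many closed balls of radius $\varepsilon/5$.  One of them, $B'$, meets uncountably many components of the concentric closed ball $B$ of radius $2\varepsilon/5$.  These components form a closed subset of the compact metrizable space of components of $B$, so there are $2^{\aleph_0}$ of them.  Each is non-degenerate by boundary bumping.

For each such component, use Theorem~\ref{thm:main} to choose an embedding of $X$ in which three of its points are accessible.  Equivalent embeddings make the same points of $X$ accessible.  So by Lemma~\ref{lem:triods}, each equivalence class is chosen for only countably many components.
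\end{proof}

Finally, tips cannot be ignored in Theorem~\ref{thm:converse}.  Lewis \cite{lewis} embedded the pseudo-arc in the plane so that no two accessible points lie in the same composant.  Every non-degenerate plane continuum has uncountably many accessible points, so in this example the accessible points form a set which is not Suslinean in $X$.  Our method exposes all points from one side of the approximating arcs, and handles only finitely many marked threads at each stage.  It does not decide the following questions.

\begin{question}
Let $S$ be an uncountable closed subset of an arc-like continuum, all of whose points are tips of $S$.  When can $S$ be made accessible?
\end{question}

\begin{question}
Let $S$ be a subset of an arc-like continuum $X$ which can be made accessible, and let $S' \subset X$ be countable.  Can $S \cup S'$ be made accessible?
\end{question}

\end{document}
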